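# Leakage-Resilient Linear Secret Sharing at Every Constant Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies linear secret sharing over a prime field when an eavesdropper obtains a few arbitrary bits of every share. Benhamouda, Degwekar, Ishai and Rabin conjectured that Shamir's scheme resists such leakage whenever its threshold is a constant fraction of the number $n$ of parties. The best results known to us require a fraction of $0.668$ for Shamir's scheme, and more than $1/2$ for random linear schemes. We reach every constant fraction in two settings. The first is Shamir's scheme with generic evaluation points, over prime fields that are sufficiently large in terms of $n$. The second is the random linear scheme, over every prime field above a constant size. The eavesdropper may choose $O(n)$ leaked bits adaptively, and her advantage is $e^{-\Omega(n)}$. The proof treats leakage as low-resolution quantization and uses a higher-order Bussgang decomposition, whose distortion term behaves as noise.

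## I. Introduction

Secret sharing underlies threshold cryptography and secure computation [1], [2]. Its guarantee concerns an adversary who sees some shares completely and learns nothing about the others. A side channel gives a different view, consisting of a little information about every share. Over fields of characteristic two, one bit per share can suffice to recover the secret [3].

Benhamouda *et al.* [4] showed that prime fields behave differently when the threshold is close to $n$. They conjectured that any constant ratio of threshold to $n$, which we call the rate, is enough. For one-bit leakage, the required rate was lowered to $0.78$ in [5], to $0.69$ in [6], and to $0.668$ in [7]. Maji *et al.* [8] proved resilience of random linear schemes over large prime fields at every rate above $1/2$. They also showed that the Fourier bound used in this line of work cannot pass $1/2$.

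This barrier matters because multiplying Shamir-shared secrets requires a rate below $1/2$. In that range, resilience is known for physical bits of the shares [9]. It is also known for almost all one-bit leakage functions, by work of Nguyen [10] that brought Gowers norms to the problem. Nonlinear constructions exist [11], but they give up additivity. We know of no result for a linear threshold scheme against unrestricted local leakage below rate $1/2$.

Our starting point is the analysis of secure massive MIMO by Xu *et al.* [12]. They use the Bussgang theorem to split a coarse quantizer into an attenuated linear term and a distortion. They observe that the distortion protects the message in the same way as artificial noise (AN). In secret sharing, the mask is AN in the null space of the reconstruction map, and the leakage function is the quantizer. A linear decomposition does not suffice here, because low-rate shares can obey polynomial relations. We therefore use a higher-order decomposition, and prove that its distortion is negligible. The contributions are as follows.

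1\) Shamir's scheme is leakage resilient at every constant rate, for all but an $O_n(1/p)$ fraction of the evaluation points in $\mathbb F_p^n$.

2\) The random linear scheme is leakage resilient at every constant rate, for every prime $p$ above a constant. This removes the restriction to rates above $1/2$ in [8].

3\) Both results allow any constant number of leaked bits per party on average, chosen adaptively, together with complete exposure of almost a threshold number of shares.

The original conjecture also covers prescribed points such as $1,\dots,n$, and fields of size polynomial in $n$. We do not prove those cases for Shamir's scheme. In particular, we do not bound the constant in $O_n(1/p)$.

Section II introduces the model. Section III establishes secrecy, Section IV discusses the parameters, and Section V concludes. The longer proofs are in the appendices.

*Notation:* $\mathbb F=\mathbb F_p$ with $p$ prime, and $[n]=\{1,\dots,n\}$. Averages $\mathbb E$ are uniform, and Fourier coefficients are normalized as averages. For real $f$, the Gowers norm is given by
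$$\|f\|_{U^s}^{2^s}=\mathbb E_{x,h_1,\dots,h_s}\prod_{\omega\in\{0,1\}^s}f(x+\omega\cdot h).$$
It satisfies $|\mathbb Ef|\le\|f\|_{U^s}\le\|f\|_\infty$.

## II. System Model

### A. Quantization Model

A quantizer output tells the eavesdropper that a share lies in some set. If the set has density at least $1/K$, its normalized indicator belongs to
$$\mathcal D_K=\{F:\mathbb F\to[0,K]\ :\ \mathbb EF=1\},\qquad K\ge2 .$$
The following standard fact says that the linear gain of such a quantizer is less than one.

**Lemma 1.** *Let $F$ have mean one and values in $[0,K]$, on a torus or on $\mathbb F_p$ with $p\ge4K$. Every nontrivial Fourier coefficient of $F$ has modulus at most $\theta_K=\frac12\big(1+\cos\frac{\pi}{4K}\big)<1$.*

*Proof.* The phase of a nontrivial character lies within $\pi/(4K)$ of a given direction with probability at most $1/(2K)$. This event carries at most half the mass of $F$. ∎

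A *nilmanifold* is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice. We equip $G$ with a right-invariant Riemannian metric. A map $g:\mathbb Z^k\to G$ is *polynomial of degree at most $d$* if $\log g$ is. Such a map is polynomial in the sense of [16] for the filtration whose $j$th term, $j\geq 1$, is term $\lceil j/d\rceil$ of the lower central series. It is *$p$-periodic* if $g(u)\Gamma$ depends only on $u$ modulo $p$.

Fix $G/\Gamma$, $d$ and $L$. Let $\mathcal S_K\subset\mathcal D_K$ consist of the mean-one functions $\Phi(g(x)\Gamma)$, where $\Phi:G/\Gamma\to[0,K]$ is $L$-Lipschitz and $g:\mathbb Z\to G$ is $p$-periodic of degree at most $d$. This class is invariant under invertible affine changes of $x$. It takes the place of the linear term in the Bussgang model.

**Lemma 2.** *Given $K$, $s\ge2$ and $\eta\in(0,1)$, there are $G/\Gamma$, $d$, $L$ and $\beta$ with the following property. For every large prime $p$, there is a translation-invariant class $\mathcal N\subset\mathcal S_{2K}$ with $|\mathcal N|\le p^\beta$ such that every $F\in\mathcal D_K$ can be written as*
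$$F=\tilde F+E,\qquad \tilde F\in\mathcal N,\qquad\|E\|_{U^s}\le\eta. \tag{1}$$

*Proof.* See Appendix A. ∎

### B. Secret Sharing with Artificial Noise

Let $C\subset\mathbb F^n$ be a linear code and let $b\in\mathbb F^n$. The shares of a secret $\sigma\in\mathbb F$ are the coordinates of
$$X=\sigma b+Z,\qquad Z\text{ uniform on }C.$$
For $T\subset[n]$, the shortened code $C_T$ consists of the codewords that vanish on $T$, with those coordinates deleted. Given $X_T$, the remaining shares are uniform on a coset of $C_T$.

For a class $\mathcal F\subset\mathcal D_K$, define
$$\Delta_{\mathcal F}(C)=\sup_{F_i\in\mathcal F}\Big|\mathbb E\prod_iF_i(Z_i)-1\Big| .$$
If $\mathcal F$ is translation invariant, the same bound applies to every coset of $C$.

### C. AN Design Methods

*1) Polynomial AN (Shamir's scheme).* For distinct nonzero points $a_1,\dots,a_n$, take
$$C=\{(a_iQ(a_i))_i:\deg Q<k\},\qquad b=(1,\dots,1).$$
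Any $k$ shares are independent of $\sigma$, and any $k+1$ determine it.

*2) Random AN.* Take $Z_i=\langle q_i,u\rangle$ with $u$ uniform on $\mathbb F^k$. The public columns $q_i\in\mathbb F^k$ and the public vector $b$ are drawn independently and uniformly. With probability at least $1-2^n/(p-1)$, this is again a threshold scheme.

Throughout, $\alpha\in(0,1)$ is fixed and $\alpha n\le k<n$. We call $C$ *regular* if every set of at most $k-\alpha n/4$ coordinates of $Z$ is uniformly distributed. Polynomial AN is always regular.

## III. Achievable Secrecy

We bound the contributions of the two terms in (1) separately, and then combine them.

### A. Contribution of the Distortion

The usual generalized von Neumann inequality gains one Gowers norm. The next lemma gains linearly many at once.

**Lemma 3.** *Let $s=\lceil16/\alpha\rceil$ and $n\ge16/\alpha$. Let $Z$ be uniform on a linear code of length at most $n$, in which every set of at most $\alpha n/4$ coordinates is uniform. For real functions $f_i$ and $|B|\le\alpha n/8$,*
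$$\Big|\mathbb E\prod_if_i(Z_i)\Big|\le\prod_{i\in B}\|f_i\|_{U^s}\prod_{i\notin B}\|f_i\|_\infty .$$

*Proof.* Normalize $\|f_i\|_\infty\le1$ for $i\notin B$. Split these coordinates into blocks $B_1,\dots,B_s$ of size at most $\alpha n/8$. Let $V_j$ be the subcode vanishing on $B_j$. By hypothesis, $V_j$ projects onto $\mathbb F^B$.

Replace $Z$ by $Z+v_1+\dots+v_s$, with independent uniform $v_j\in V_j$. The product over $B_j$ does not depend on $v_j$, so one Cauchy–Schwarz step in $v_j$ removes it. After $s$ steps, the $2^s$th power of the left side is at most
$$\mathbb E\prod_{\omega\in\{0,1\}^s}\prod_{i\in B}f_i\Big(Z_i+\sum_j\omega_jv_{j,i}\Big).$$
The restrictions of $Z,v_1,\dots,v_s$ to $B$ are independent and uniform. Hence this equals $\prod_{i\in B}\|f_i\|_{U^s}^{2^s}$. ∎

### B. Contribution of the Structured Term

Put $c_0(\alpha,K)=\frac{\alpha}{20}\ln(1/\theta_K)$. The essential feature of the next two lemmas is that this exponent does not depend on the complexity of the class.

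**Lemma 4.** *Fix $\alpha$, $K$, $G/\Gamma$, $d$ and $L$. For all large $n$ and each $k$, there is a nonzero integer polynomial $\Pi(a_1,\dots,a_n)$ with the following property. Whenever $\Pi(a)\ne0$ in $\mathbb F_p$, the points are distinct and nonzero, and polynomial AN satisfies*
$$\Delta_{\mathcal S_K}(C_T)\le e^{-c_0n}\quad\text{for all }|T|\le k-\alpha n/2 .$$

*Proof.* See Appendix B. ∎

**Lemma 5.** *Fix $\alpha$, $K$ and $\beta$. There are $n_0,p_0$ such that the following holds for $n\ge n_0$, $p\ge p_0$, and every $\mathcal N\subset\mathcal D_K$ of size at most $p^\beta$. With probability at least $1-p^{-\alpha n/8}$, random AN is regular and*
$$\Delta_{\mathcal N}(C_T)\le e^{-c_0n}\quad\text{for all }|T|\le k-\alpha n/2 .$$

*Proof.* See Appendix C. ∎

### C. Secrecy Against Arbitrary Quantizers

**Theorem 1.** *Given $\alpha$ and $K$, there are $c>0$, $n_0$ and $p_0$ such that, for $n\ge n_0$, the code $C$ is regular and*
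$$\Delta_{\mathcal D_K}(C_T)\le e^{-cn}\quad\text{for all }|T|\le k-\alpha n \tag{2}$$
*in each of the following cases.*

*(a) Polynomial AN, whenever $\Pi(a)\ne0$ in $\mathbb F_p$, for a nonzero integer polynomial $\Pi$ depending only on $\alpha,K,n,k$. This excludes an $O_n(1/p)$ fraction of the tuples $a$.*

*(b) Random AN, for every prime $p\ge p_0$, with probability at least $1-p^{-\alpha n/8}$.*

*Proof.* The constants are chosen in the following order.

- Take $c_0=c_0(\alpha,2K)$, and take $s$ from Lemma 3.
- Take $0<\delta\le\alpha/16$ so small that $\sum_{j\le\delta n}\binom nj(2K)^j\le e^{c_0n/3}$.
- Take $\eta$ with $4K\eta^\delta\le e^{-1}$.

Let $\mathcal N\subset\mathcal S_{2K}$ come from Lemma 2, and apply Lemma 4 or Lemma 5 with $2K$. In case (a), multiply $\Pi$ by an integer to exclude small primes. The bound on the excluded fraction is the Schwartz–Zippel lemma.

Fix $T$, and let $Z$ be uniform on $C_T$. Write $F_i=\tilde F_i+E_i$ as in (1), so that $\mathbb EE_i=0$ and $|E_i|\le2K$. Then
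$$\mathbb E\prod_iF_i(Z_i)=\sum_S\mathbb E\Big[\prod_{i\in S}E_i(Z_i)\prod_{i\notin S}\tilde F_i(Z_i)\Big].$$

If $|S|>\delta n$, apply Lemma 3 with $B\subset S$ of size $\lfloor\delta n\rfloor+1$. The term is at most $\eta^{\delta n}(2K)^n$ in modulus. All such terms together contribute at most $e^{-n}$.

If $|S|\le\delta n$, condition on $Z_S$. The other coordinates are uniform on a coset of $C_{T\cup S}$, so the second product has conditional mean within $e^{-c_0n}$ of one. By regularity, the first product has mean zero unless $S$ is empty. These terms therefore sum to one, up to an error of $e^{-2c_0n/3}$.

Thus (2) holds with $c=c_0/2$. ∎

We now consider an eavesdropper who first obtains the shares in a set $T_0$. She then asks $mn$ one-bit questions. Each is an arbitrary function of a single share, and may depend on everything she has seen.

**Theorem 2.** *Fix $\alpha$ and a positive integer $m$. Take any code that satisfies Theorem 1 with parameters $\alpha/2$ and $K=(2^me)^{2/\alpha}$. For every secret and every $|T_0|\le k-\alpha n$, the eavesdropper's view is within total variation distance*
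$$e^{-cn}+e^{-n}$$
*of the view produced by independent uniform shares. In particular, the views for any two secrets are exponentially close.*

*Proof.* Fix her random coins and the value of $X_{T_0}$, which is uniform in both experiments. A transcript $y$ then occurs exactly when the other shares lie in a box $\prod_iA_i(y)$. Let $P(y)$ be its true probability, and let $P^0(y)=\prod_i|A_i(y)|/p$.

Let $R(y)$ be the set of $i$ with $|A_i(y)|<p/K$. The transcripts with $|R(y)|>\alpha n/2$ have total $P^0$-probability at most $2^{mn}K^{-\alpha n/2}=e^{-n}$.

For any other transcript, condition also on $X_{R(y)}$, which is uniform by regularity. Apply (2) with $T=T_0\cup R(y)$ to the normalized indicators of the remaining sets. This gives $P(y)\ge(1-e^{-cn})P^0(y)$. Summing $(P^0(y)-P(y))^+$ over $y$ completes the proof. ∎

## IV. Secrecy Analysis

### A. Impact of the Rate

The theorems apply at every constant rate, including the range $k<n/3$ used for Shamir's scheme in [2].

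The exponential order in (2) cannot be improved. For polynomial AN, take a dual codeword $\lambda$ of weight $k+1$. Set $F_i(x)=1+\cos(2\pi\lambda_ix/p)$ on its support, and $F_i=1$ elsewhere. Only the dual codewords $0$ and $\pm\lambda$ contribute to the Fourier expansion. Hence $\mathbb E\prod_iF_i(Z_i)=1+2^{-k}$ for odd $p$.

### B. Impact of the Field

No analogous statement holds in characteristic two. If $\sigma=\sum_i\lambda_iX_i$, then the bits $\operatorname{Tr}(\lambda_iX_i)$ reveal $\operatorname{Tr}(\sigma)$. Correspondingly, Lemma 1 fails in those fields.

Some lower bound on $p$ is also necessary. Bound (2) forces a codeword into every box whose sides have density at least $1/K$. Partitioning $\mathbb F$ into about $K$ such sets shows that $p^k$ must be at least roughly $K^n$.

### C. Impact of the Quantizer Resolution

The constant $m$ in Theorem 2 is arbitrary. For these codes, the parties therefore cannot reconstruct the secret with $O(n)$ bits of public discussion, even by a nonlinear interactive protocol. Our estimates for $c$, $n_0$ and $p_0$ deteriorate quickly with $m$ and $1/\alpha$, and we have not optimized them.

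## V. Conclusions

Separating a quantizer into a structured term and a noise-like distortion proves local leakage resilience at every constant rate. For random linear schemes, the result holds over all sufficiently large prime fields, independently of $n$. For Shamir's scheme, it holds for generic evaluation points. Prescribed evaluation points and a quantitative bound on the field size remain open.

## Appendix A: Proof of Lemma 2

We use the inverse theorem of Green, Tao and Ziegler [13] in its periodic form [14], [15].

> For $s\ge2$ and $\epsilon>0$, there are $\tau>0$, a Lipschitz bound, and a finite list of nilmanifolds with the following property. If $p$ is a large prime and $f:\mathbb F_p\to[-1,1]$ has $\|f\|_{U^s}\ge\epsilon$, then $|\mathbb Ef(x)\Phi(g(x)\Gamma)|\ge\tau$. Here $G/\Gamma$ is on the list, $|\Phi|\le1$ obeys the Lipschitz bound, and $g$ is $p$-periodic of degree at most $s-1$.

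*Decomposition.* We follow the boosting argument of [17]. Put $\eta'=\eta/(6K)$ and start from $h=1$.

While $\|F-h\|_{U^s}>\eta'$, apply the inverse theorem to $(F-h)/K$. After rotating and taking the real part, we obtain $|\phi|\le1$ with $\mathbb E(F-h)\phi\ge\tau$. Replace $h$ by $h+\tau\phi$, clipped to $[0,K]$. This lowers $\mathbb E(F-h)^2$ by at least $\tau^2$, so there are at most $K^2/\tau^2$ steps.

The final $h$ is a boundedly Lipschitz function of a periodic polynomial sequence on one fixed product nilmanifold. Also $|\mathbb Eh-1|\le\eta'$. Hence $h/\mathbb Eh$ belongs to a fixed class $\mathcal S_{2K}$ and is within $\eta/2$ of $F$ in $U^s$.

*Counting.* It remains to find an $\eta/2$-net of $\mathcal S_{2K}$ in the supremum norm, of size $p^{O(1)}$. This is a known type of estimate; see [18].

Write the Taylor expansion $g(x)=\prod_jg_j^{\binom xj}$, where $g_j$ lies in the $j$th filtration group $G_j$. Multiplying on the right by $\gamma^{\binom xj}$, with $\gamma\in\Gamma\cap G_j$, preserves $g(x)\Gamma$ and all earlier coefficients. It replaces $g_j$ by $g_j\gamma$. Successively, we can thus place all coefficients in fixed compact sets.

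For two such sequences, the coordinates of $g(x)g'(x)^{-1}$ are fixed polynomials in $x$ and the coefficients. They vanish when the coefficients agree. Specifying the coefficients to precision $p^{-O(1)}$ therefore determines $g(x)\Gamma$ to any fixed accuracy for $0\le x<p$.

The functions $\Phi$ have a net of constant size. Choose one member of $\mathcal S_{2K}$ from each nonempty cell of these two nets, and include all its translates. ∎

## Appendix B: Proof of Lemma 4

We first show that generic points admit few relations with coefficients in small rational subspaces. The use of spans over a rational function field comes from [19], and the determinant count is in the spirit of [20].

**Lemma 6.** *Let $\mathbb L$ be a field of characteristic zero, and let $a_1,\dots,a_n\in\mathbb L$ be algebraically independent over $\mathbb Q$. Let $\Theta_i\subset\mathbb L$ be $\mathbb Q$-subspaces of dimension at most $r$. If $k\le n$ and $k^2\ge4rn$, then*
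$$\dim_{\mathbb Q}\Big\{\lambda\in\prod_i\Theta_i:\ \sum_i\lambda_ia_i^j=0\ \text{ for }0\le j<k\Big\}\le\frac{2r^3n}{k}.$$

*Proof.* Choose from this space a basis $\lambda^{(1)},\dots,\lambda^{(R)}$ of its $\mathbb L$-span. We may assume $R\ge1$. Some $R$ coordinates determine every vector in the span, so the rational dimension is at most $rR$.

By Reed–Solomon duality, $\lambda_i^{(l)}=\mu_iP_l(a_i)$. Here $\mu_i\ne0$, and the $P_l$ are linearly independent polynomials of degree less than $n-k$. Put $P=(P_1,\dots,P_R)$. Expanding in a basis of $\Theta_i$ shows that $P(a_i)\in V_i\otimes\mathbb L$, for a subspace $V_i\subset\mathbb Q^R$ of dimension at most $r$.

For $I\subset[n]$, consider the polynomial vectors of degree less than $n-k$ whose value at $a_i$ lies in $V_i\otimes\mathbb L$ for all $i\in I$. Let $\mathcal U_I$ be their $\mathbb L(x)$-span, and let $t$ be its dimension.

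A nonzero $t\times t$ minor formed from such vectors has degree at most $t(n-k)$. It vanishes to order at least $t-r$ at each $a_i$ with $i\in I$. Thus $|I|(t-r)\le t(n-k)$, and
$$t\le2rn/k\qquad\text{whenever }|I|\ge n-k/2. \tag{3}$$

Start from $I=[n]$, and delete an index whenever doing so enlarges $\mathcal U_I$. Each deletion raises the dimension. By (3) and $k^2\ge4rn$, the process stops before $\lfloor k/2\rfloor$ deletions.

At that point $\mathcal U_I=\mathcal U_{I\setminus\{i\}}$ for every $i\in I$. The reduced echelon basis of $\mathcal U_J$ has entries in $\mathbb Q(a_j:j\in J)(x)$. Consequently, the echelon basis of $\mathcal U=\mathcal U_I$ involves none of the $a_i$. So $\mathcal U$ is defined over $\mathbb Q(x)$, contains $P$, and has dimension $t\le2rn/k$.

Now start from $W=0$. Add a space $V_i$ to $W$ whenever this enlarges $\mathcal U\cap(W\otimes\mathbb L(x))$. There are at most $t$ steps, so $\dim W\le rt$.

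Modulo the final $W$, the images of $\mathcal U$ and $V_i\otimes\mathbb L(x)$ intersect trivially, for every $i$. Hence some matrix over $\mathbb Q(x)$ is the identity on the first image and zero on the second. The transcendental point $a_i$ is not a pole of this matrix. Evaluating there gives $P(a_i)=0$ modulo $W$.

This holds at all $n$ points, so $P=0$ modulo $W$. The components of $P$ are independent, so $W=\mathbb Q^R$. Therefore $R\le rt$, which proves the lemma. ∎

A *horizontal character* of $G/\Gamma$ is a continuous homomorphism $\chi:G\to\mathbb R$ with $\chi(\Gamma)\subset\mathbb Z$. We use the following theorem of Green and Tao [16, Theorem 8.6 and erratum], only for boxes with equal sides.

> Given $G/\Gamma$, $k$, $d$ and $\epsilon>0$, there are a finite set of nonzero horizontal characters and a constant $M$ with the following property. Let $h:\mathbb Z^k\to G$ have degree at most $d$. Suppose the law of $h(u)\Gamma$, for $u$ uniform on $[N]^k$, differs from Haar measure by more than $\epsilon$ in the dual Lipschitz norm. Then, for one of these characters $\chi$, every nonconstant coefficient of $\chi\circ h$ in the binomial basis is within $M/N$ of an integer.

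The next lemma is a periodic version of their factorization argument; compare [15].

**Lemma 7.** *Let $p_\nu\to\infty$ be primes. Let $h_\nu:\mathbb Z^k\to G$ be $p_\nu$-periodic of degree at most $d$, with $h_\nu(0)=1$. Along a subsequence, there are a connected rational subgroup $H$ and polynomial maps $h_\nu':\mathbb Z^k\to H$ such that:*

- *$h'_\nu(0)=1$ and $h_\nu'(u)\Gamma=h_\nu(u)\Gamma$ for all $u$;*
- *the degree of $h'_\nu$ is bounded in terms of $d$ and $\dim G$;*
- *the law of $h'_\nu(u)\Gamma$, for $u$ uniform modulo $p_\nu$, tends to Haar measure on $H/(H\cap\Gamma)$.*

*Proof.* We induct on $\dim G$. If a subsequence equidistributes in $G/\Gamma$, take $H=G$.

Otherwise, apply the cited theorem with $N$ tending to infinity through multiples of $p_\nu$. After passing to a subsequence, one nonzero horizontal character makes every $h_\nu$ integer-valued. Write it as $q\chi$, where $q\ge1$ is an integer and $\chi(\Gamma)=\mathbb Z$.

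Modulo one, $\chi\circ h_\nu$ has both periods $q\,d!$ and $p_\nu$ in each variable. These are coprime for large $\nu$, so $\chi\circ h_\nu$ is integer-valued.

Choose $\gamma\in\Gamma$ with $\chi(\gamma)=1$, and replace $h_\nu(u)$ by $h_\nu(u)\gamma^{-\chi(h_\nu(u))}$. This preserves the cosets and multiplies the degree by at most $\dim G$. The new map takes values in the connected rational subgroup $\ker\chi$, to which the induction hypothesis applies. ∎

We now prove Lemma 4. Write $\theta=\theta_K$ and $r=\max\{1,\dim G\}$.

*Step 1: Passage to a limit.* Fix a large $n$ and suppose that no $\Pi$ works. Enumerate the nonzero integer polynomials, and apply this assumption to longer and longer products of them. We obtain counterexamples $(p_\nu,a^{(\nu)})$ on which each fixed nonzero polynomial is eventually nonzero. In particular, $p_\nu\to\infty$.

Pass to a subsequence on which $T$ is fixed. The code $C_T$ is a Reed–Solomon code with nonzero coordinate multipliers, and these can be absorbed into the $F_i$. It has length at most $n$ and dimension $k'=k-|T|\ge\alpha n/2$. Thus
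$$\Big|\mathbb E_Q\prod_iF_i^{(\nu)}\big(Q(a_i^{(\nu)})\big)-1\Big|>e^{-c_0n}, \tag{4}$$
where $Q$ is uniform among the polynomials of degree less than $k'$.

Write $F_i^{(\nu)}(x)=\Phi_i^{(\nu)}(g_i^{(\nu)}(x)\Gamma)$. Multiply $g_i^{(\nu)}$ on the left by a bounded element and on the right by an element of $\Gamma$, so that its value at zero is the identity. Absorb the left factor into $\Phi_i^{(\nu)}$.

Apply Lemma 7 to each $i$ separately, and then the Arzelà–Ascoli theorem. We obtain nilmanifolds $G_i/\Gamma_i$ of dimension at most $r$, and equidistributing sequences $h_i^{(\nu)}:\mathbb Z\to G_i$ with $h_i^{(\nu)}(0)=1$. Their degrees are at most some $d'$ independent of $n$. The functions converge uniformly to continuous $\phi_i:G_i/\Gamma_i\to[0,K]$ of mean one.

Lift the $a_i^{(\nu)}$ to integers. Apply Lemma 7 once more to
$$Q\longmapsto\big(h_i^{(\nu)}(Q(a_i^{(\nu)}))\big)_i\in\mathbf G=\prod_iG_i,$$
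viewed as a map of the $k'$ coefficients of $Q$. The average in (4) tends to $\int\prod_i\phi_i\,d\mu$, where $\mu$ is Haar measure on the orbit of a connected rational subgroup $H\le\mathbf G$.

Let $\mathfrak h\subset\mathfrak g=\bigoplus_i\mathfrak g_i$ be the Lie algebras. Any $k'$ values of $Q$ are independent and uniform, so the corresponding marginal of $\mu$ is a product of Haar measures. Thus $H$ projects onto any $k'$ factors. Equivalently,
$$\text{every nonzero element of }\mathfrak h^\perp\text{ has more than }k'\text{ nonzero components.} \tag{5}$$

*Step 2: There are few horizontal relations.* Let $\Lambda$ be the lattice of tuples $\chi=(\chi_i)$ of horizontal characters whose sum vanishes on $H$.

For any horizontal $\chi_i$, the real polynomial $P=\chi_i\circ h_i^{(\nu)}$ has degree at most $d'$, vanishes at zero, and is $p_\nu$-periodic modulo one. Let $\nabla$ be the forward difference, and write $p=p_\nu>d'$. Modulo one,
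$$0=\big((1+\nabla)^p-1\big)P=p\nabla\big(1+\nabla J(\nabla)\big)P$$
for an integer polynomial $J$. The last operator factor is invertible because $\nabla$ is nilpotent on $P$. Hence $p\nabla P=0$ modulo one, and Newton's formula gives
$$P(x)\equiv\frac1p\sum_{l=1}^{d'}\rho_{i,l}(\chi_i)\,x^l\pmod 1 .$$
The coefficients $\rho_{i,l}(\chi_i)\in\mathbb F_p$ are unique and additive in $\chi_i$. By equidistribution, for a fixed $\chi_i\ne0$ they are not all zero when $\nu$ is large.

If $\chi\in\Lambda$, then $\sum_{i,l}\rho_{i,l}(\chi_i)Q(a_i)^l=0$ for every $Q$. Substitute $Q=t(1+t'x^j)$ and compare the coefficients of $t^lt'$. This gives
$$\sum_i\rho_{i,l}(\chi_i)\,a_i^j=0\qquad(0\le j<k',\ 1\le l\le d').$$

Pass to a nonprincipal ultraproduct $\mathbb L$ of the fields $\mathbb F_{p_\nu}$. It has characteristic zero, and the $a_i$ are algebraically independent in it. For each $i$ and $l$, the values of $\rho_{i,l}$ span a rational space of dimension at most $r$. So $\Lambda$ embeds in a direct sum of $d'$ spaces covered by Lemma 6. For large $n$, its rank $D$ therefore satisfies
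$$D\le4d'r^3/\alpha ,$$
which is independent of $n$.

*Step 3: All relations are horizontal.* By rationality, the real span of $\Lambda$ is the annihilator of $\mathfrak h+[\mathfrak g,\mathfrak g]$. Choose a set $B$ of at most $D$ coordinates on which this span restricts injectively.

After deleting $B$, the algebra $\mathfrak h$ surjects onto the abelianization of the remaining factors. By nilpotency, it surjects onto those factors themselves. Hence $\dim\mathfrak h^\perp\le rD$.

Fix $i$. By (5), for large $n$ there are disjoint sets $B_1,B_2$, avoiding $i$ and of size at most $rD$, on each of which $\mathfrak h^\perp$ restricts injectively. This means that $\mathfrak h+\bigoplus_{j\in B_l}\mathfrak g_j=\mathfrak g$ for $l=1,2$.

Any $\xi,\xi'\in\mathfrak g_i$ thus extend to elements of $\mathfrak h$ supported on $\{i\}\cup B_1$ and $\{i\}\cup B_2$, respectively. Their bracket is $[\xi,\xi']$. Therefore $H\supset[\mathbf G,\mathbf G]$.

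*Step 4: Attenuation.* By Step 3, we may average each $\phi_i$ over the fibers of $G_i/\Gamma_i\to G_i/[G_i,G_i]\Gamma_i$. The result is a function on a torus, with mean one and values in $[0,K]$. The measure $\mu$ becomes Haar measure on the subtorus annihilated by $\Lambda$.

Approximating uniformly by Fejér means, we may assume that these functions are trigonometric polynomials. Then
$$\int\prod_i\phi_i\,d\mu-1=\sum_{\chi\in\Lambda\setminus\{0\}}\prod_i\hat\phi_i(\chi_i).$$

By (5), choose disjoint sets $B_1,B_2$ of size at most $D$, on each of which $\Lambda$ restricts injectively. Outside these sets, Lemma 1 gives a factor at most $\theta^{k'-2D}$ in every term. By Cauchy–Schwarz and Parseval, the remaining sum is at most $K^D$.

The limit of the left side of (4) is thus at most $K^D\theta^{k'-2D}$. This is less than $e^{-c_0n}$ once $n$ is large, which is a contradiction. ∎

## Appendix C: Proof of Lemma 5

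Regularity fails with probability at most $2^np^{-\alpha n/4}$. Put $\theta=\theta_K$ and $w=\lfloor\alpha n/8\rfloor$. Choose a positive integer $D$ with $\alpha(D+1)/4\ge\beta+3$. Then choose an integer $r\ge4D$ with $K^{D/r}\le\theta^{-\alpha/36}$.

Fix $T$ and condition on the columns in $T$. The code $C_T$ is generated by independent uniform columns $q_i\in\mathbb F^{k'}$, where $k'\ge\alpha n/2$. Fix functions $F_i\in\mathcal N$, and set $f_i=F_i-1$.

*Step 1: Almost every column behaves independently.* A *test* consists of $2r$ linear forms $\ell_1,\dots,\ell_{2r}$ on $\mathbb F^{2r}$ and $2r$ sets $S_1,\dots,S_{2r}\subset[n]$. There are at most $p^{4r^2}4^{rn}$ tests. Each defines functions
$$h_i(z)=\prod_{j:\,i\in S_j}f_i(\ell_j(z)),\qquad|h_i|\le K^{2r}.$$

Expose the columns in order, and maintain a set $A$ of accepted indices. For a matrix $M\in\mathbb F^{k'\times2r}$, put $\Psi(M)=\prod_{j\in A}h_j(q_j^{\mathsf T}M)$. Accept the next index $i$ if, for every test,
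$$\big|\mathbb E_M\Psi(M)\big(h_i(q_i^{\mathsf T}M)-\mathbb Eh_i\big)\big|\le\epsilon:=p^{-k'/8}. \tag{6}$$

The expression inside the modulus equals $\sum_{\xi\ne0}\hat h_i(\xi)\hat\Psi(-q_i\xi^{\mathsf T})$. Every rank-one matrix has $p-1$ such factorizations. By Cauchy–Schwarz and Parseval, the sum of the squared moduli over all $q_i\ne0$ is at most $pK^{4rn}$.

So at most $1+pK^{4rn}\epsilon^{-2}$ columns fail a given test. For $p\ge p_0$ and $n\ge n_0$, at most $p^{k'/2}$ columns fail some test. Each rejection thus has conditional probability at most $p^{-\alpha n/4}$.

The probability of more than $D$ rejections is at most $2^np^{-(\beta+3)n}$. A union bound over $T$ and all tuples from $\mathcal N$ leaves a failure probability of at most $p^{-n}$. Together with the failure of regularity, this is at most $p^{-\alpha n/8}$.

From now on, assume that $C$ is regular and that the rejected set $B$ has size at most $D$. Iterating (6) gives, for every test and the final set $A$,
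$$\Big|\mathbb E_M\prod_{i\in A}h_i(q_i^{\mathsf T}M)-\prod_{i\in A}\mathbb Eh_i\Big|\le nK^{2rn}\epsilon. \tag{7}$$

*Step 2: Comparison with independent shares.* Define
$$\psi^*(x)=\sum_{S\subset A,\ |S|\ge w}\ \prod_{i\in S}f_i(x_i)\quad\text{on }\mathbb F^A,\qquad \psi(u)=\psi^*\big((\langle q_i,u\rangle)_{i\in A}\big)\quad\text{on }\mathbb F^{k'}.$$
For either function $\varphi\in\{\psi,\psi^*\}$, put
$$N(\varphi)=\sum_{\operatorname{rank}(v_1,\dots,v_r)\le D}\ \prod_{j=1}^r|\hat\varphi(v_j)|^2 .$$

For a subspace $R\subset\mathbb F^r$, let $N_R(\varphi)$ be the corresponding sum over all matrices $(v_1,\dots,v_r)$ whose rows lie in $R$. Fourier inversion gives
$$N_R(\varphi)=\mathbb E\prod_{j=1}^r\varphi(u_j)\varphi(u_j+z_j).$$
Here the $u_j$ are independent and uniform, and the rows of $(z_1,\dots,z_r)$ are independent and uniform in $R^\perp$.

Expanding $\psi$ writes $N_R(\psi)$ as a sum of at most $4^{rn}$ test averages. Expanding $\psi^*$ gives the corresponding products in (7). Hence
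$$|N_R(\psi)-N_R(\psi^*)|\le n(2K)^{2rn}\epsilon.$$

Möbius inversion on the subspaces of $\mathbb F^r$ gives $N=\sum_R\kappa_RN_R$. The coefficients depend only on $p,r,D$, and $\sum_R|\kappa_R|\le p^{O_r(1)}$. After enlarging $p_0$ and $n_0$,
$$N(\psi)\le N(\psi^*)+e^{-rn}. \tag{8}$$

*Step 3: The independent case.* We have $\hat\psi^*(v)=\prod_i\hat F_i(v_i)$ if $v$ has weight at least $w$, and $\hat\psi^*(v)=0$ otherwise. Parseval gives $\sum_v|\hat\psi^*(v)|^2\le K^n$.

A subspace $V$ of dimension at most $D$ is determined by at most $D$ coordinates. Use Parseval on these coordinates and Lemma 1 on the others. This gives
$$\sum_{v\in V}|\hat\psi^*(v)|^2\le K^D\theta^{2(w-D)}.$$

In every tuple counted by $N$, some $D$ of the vectors span the rest. Therefore
$$N(\psi^*)\le\binom rD K^{nD}\big(K^D\theta^{2(w-D)}\big)^{r-D}\le\theta^{rw}$$
for large $n$, by the choice of $r$.

*Step 4: The rejected columns.* Let $V=\operatorname{span}\{q_i:i\in B\}$. Every $r$-tuple from $V$ has rank at most $D$. So (8) and Step 3 give
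$$\sum_{v\in V}|\hat\psi(v)|^2\le N(\psi)^{1/r}\le\theta^w+e^{-n}.$$

Put $\Omega(u)=\prod_{i\in B}F_i(\langle q_i,u\rangle)$. Its Fourier transform is supported on $V$, and $\|\Omega\|_2^2\le K^D$.

Expand $\prod_{i\in A}(1+f_i)$. By regularity, the empty term contributes one to $\mathbb E\prod_iF_i(Z_i)$, and the terms with $0<|S|<w$ contribute zero. Consequently,
$$\Big|\mathbb E\prod_iF_i(Z_i)-1\Big|=|\mathbb E\,\Omega\psi|\le K^{D/2}\big(\theta^w+e^{-n}\big)^{1/2}\le e^{-c_0n}$$
for large $n$. ∎
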